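\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\gf{{\mathcal G}}
\newcommand\hilb{{\mathcal H}}
\newcommand\spec{\operatorname{spec}}
\newcommand\avg{\operatorname*{avg}}
\newcommand\ea{\xrightarrow{a}}
\newcommand\et{\xrightarrow{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{Two Projections and the Cantor Spectra of some Fractal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bartholdi and Grigorchuk on
  $4$-regular Schreier graphs whose spectra come from the Julia sets of
  $z^2-6$ and $z^2-45/16$. Up to normalization, the Hecke type operator
  is a sum of two projections. One resolvent identity, and one
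  eigenvector for each example, then determine its spectrum, on the
  infinite graph and on the boundary of the tree at once. No
  determinants, finite spectra or amenability are needed.

  A separate argument, which replaces a growth theorem quoted in the
  original proof, shows that the graph with Cantor spectrum is a
  Schreier graph of a torsion group of intermediate growth.
\end{abstract}
\maketitle

\section{Introduction}
The first regular graphs with totally disconnected spectrum were found by
Laurent Bartholdi and Rostislav Grigorchuk~\cite{BG}. We recall the
operators involved, and then their theorem.

\subsection{Laplace and Hecke type Operators}
Let $a,b$ be permutations of a set $X$. Their \emph{Schreier graph} is
the $4$-regular graph, possibly with loops, that joins each $x\in X$ to
$a^{\pm1}x$ and $b^{\pm1}x$. Its Laplacian is $1-H/4$, where
\[H=a+a^{-1}+b+b^{-1}\]
is the \emph{Hecke type operator} on $\ell^2(X)$. If $a,b$ are instead
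measure-preserving transformations of a probability space, they form a
\emph{noncommutative dynamical system}, and the same formula defines $H$
on $L^2$. In both settings ``spectrum'' will mean $\spec H$. The spectra
of the Markov operator $H/4$ and of the Laplacian are affine images of
it.

\subsection{Main Result}
Write $J_\lambda$ for the Julia set of $f_\lambda(z)=z^2-\lambda$.
\begin{thm}[{\cite[Theorem~1.1]{BG}}]\label{thm:main}
  There exist connected $4$-regular graphs $\overline\gf$ and $\gf$ of
  polynomial growth, each a Schreier graph of a group of intermediate
  growth, with the following properties.
  \begin{enumerate}
  \item The spectrum of $\overline\gf$ is a Cantor set $\overline K$.
  \item The spectrum of $\gf$ is $K\sqcup B$, where $K$ is a Cantor set
    and $B$ is a countable set of isolated points with accumulation set
    $K$.
  \item Each of these two sets is also the spectrum of a noncommutative
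    dynamical system with two generators.
  \item Explicitly,
    \[\overline K=\Bigl\{1\pm\sqrt{\tfrac92+2z}\Bigm|z\in J_{45/16}\Bigr\},
    \qquad K=1+J_6,\qquad B=1+\bigcup_{n\ge0}f_6^{-n}(0),\]
    and for both values of $\lambda$ the set $J_\lambda$ consists of the
    numbers $\pm\sqrt{\lambda\pm\sqrt{\lambda\pm\cdots}}$.
  \end{enumerate}
\end{thm}

Our graphs and dynamical systems are those of~\cite{BG}, and come from
two groups $\overline\Gamma$ and $\Gamma$. The proof in~\cite{BG}
introduces a two-parameter pencil of matrices on each level of a tree,
relates consecutive determinants by a rational map of the plane, factors
them by induction, and passes to the limit using amenability. This method
was developed in~\cite{GN,DGL}, and extended from $\Gamma$ to a family of
spinal groups in~\cite{GNP}. Closest to our approach is the direct
renormalization of infinite self-similar graphs, due to Leonid Malozemov
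and Alexander Teplyaev~\cite{MT} and to Jean-Fran\c cois
Quint~\cite{Q}; it is pointed out in~\cite{GNP} that their method applies
to $\Gamma$.

The simplification here is to work with the projections $P,Q$ onto the
fixed vectors of the two generators. The compression of $Q$ to the range
of $P$ is a copy of $(P+1+Q)/3$ for $\Gamma$, and of $(2P+Q)/3$ for
$\overline\Gamma$. A classical relation between two projections
(Lemma~\ref{lem:two}; compare Paul Halmos~\cite{H}) turns this directly
into the two quadratic maps. Each has only two exceptional values, and one
eigenvector suffices to deal with them.

The growth of the groups is quoted, not proved, in~\cite{BG}. For
$\Gamma$ we also quote it, from~\cite{BP}. For $\overline\Gamma$, the
paper~\cite{BG} appeals to the statement that all GGS groups have
subexponential growth. We know of no published proof covering
$\overline\Gamma$, and therefore do not rely on it: we relabel the same
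graph $\overline\gf$, and prove that the resulting group has intermediate
growth. That argument ends with Grigorchuk's contraction
method~\cite{G}. It uses the inverted orbits of Bartholdi and Anna
Erschler~\cite{BE}, and the idea of bounding growth by forcing
trajectories in a Schreier graph to return, which appears in the work of
Volodymyr Nekrashevych~\cite{N} and in~\cite{BNZ}.

\subsection{Notation}
Groups act on the left. We put $\Sigma=\{0,1,2\}=\Z/3\Z$ and
$\xi=222\dots\in\Sigma^\N$. As a word, $2^n$ is the letter $2$ repeated
$n$ times. We set $\Omega_n=\Sigma^n\xi$ and $X=\bigcup_n\Omega_n$.

\subsection{Guide to Quick Reading}
Sections~\ref{sec:groups}--\ref{sec:spectra} prove all of
Theorem~\ref{thm:main} except the growth of the group attached to
$\overline\gf$. That point is settled in Section~\ref{sec:schreier},
which a reader who grants the growth statement quoted in~\cite{BG} can
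omit.

\section{Groups acting on the ternary tree}\label{sec:groups}
Define transformations of finite and infinite words over $\Sigma$ by
$a(iw)=(i+1)w$ and
\begin{alignat*}{3}
  s(0w)&=0a(w),&\qquad s(1w)&=1w,&\qquad s(2w)&=2s(w),\\
  t(0w)&=0a(w),& t(1w)&=1a(w),& t(2w)&=2t(w).
\end{alignat*}
They have order $3$, and preserve both $X$ and the uniform Bernoulli
measure $\nu$ on $\Sigma^\N$. Set $\Gamma=\langle a,s\rangle$ and
$\overline\Gamma=\langle a,t\rangle$, and let $\gf$ and $\overline\gf$ be
their Schreier graphs on $X$. The letter $b$ stands for either $s$ or
$t$.

\begin{thm}[{Bartholdi--Pochon~\cite[Theorem~1]{BP}}]\label{thm:BP}
  The Fabrykowski--Gupta group $\Gamma$ has intermediate growth.
\end{thm}

\begin{prop}\label{prop:graphs}
  The graphs $\gf$ and $\overline\gf$ are connected and have polynomial
  growth.
\end{prop}
\begin{proof}
  For every $w\in X$ the set $\Sigma^nw$ is connected. For $n=1$ it is an
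  $a$-orbit, and the induction step holds because the $b$-orbit
  $\{2^{n-1}0iw\mid i\in\Sigma\}$ joins the three sets $\Sigma^niw$. So
  $X$ is connected.

  A geodesic from $\xi$ alternates between $a$-edges and $b$-edges, and
  begins with an $a$-edge. Deleting the first letter of each vertex
  collapses the $a$-edges and sends $b$-edges to edges or points, so it
  at least halves the distance to $\xi$. The ball of radius $2^n-1$ about
  $\xi$ therefore lies in $\Omega_n$, which has $3^n$ elements.
\end{proof}

\section{Unitary Representations and Projections}\label{sec:proj}
Let $\hilb$ be either $\ell^2(X)$ or $L^2(\Sigma^\N,\nu)$. The arguments
below apply to both spaces, so part~(3) of Theorem~\ref{thm:main} is
proved along with the others. As $a$ and $b$ are unitaries of order $3$,
the operators
\[P=\tfrac13(1+a+a^{-1}),\qquad Q=\tfrac13(1+b+b^{-1})\]
are orthogonal projections, and $H-1=3(P+Q-1)$.

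Splitting words according to their first letter identifies $\hilb$
unitarily with $\hilb\oplus\hilb\oplus\hilb$. Then $a$ permutes the
summands cyclically, so $P=VV^*$ for the isometry $Vh=(h,h,h)/\sqrt3$.
The definitions of $s$ and $t$ give
\begin{alignat}{3}
  Q&=\operatorname{diag}(P,1,Q),&\qquad V^*QV&=\tfrac13(P+1+Q)
  &\qquad&\text{for }\Gamma,\label{eq:s}\\
  Q&=\operatorname{diag}(P,P,Q),& V^*QV&=\tfrac13(2P+Q)
  &&\text{for }\overline\Gamma.\label{eq:t}
\end{alignat}

\begin{lem}\label{lem:two}
  For $k>0$ and $x\in\R\setminus\{0,1\}$,
  \[x\in\spec(kP+Q)\iff\frac{(x-1)(x-k)}k\in\spec(V^*QV).\]
\end{lem}
\begin{proof}
  The operator $x-Q$ has inverse $(x-1+Q)/(x(x-1))$. Recall that $1-CD$
  is invertible if and only if $1-DC$ is. Hence $x-Q-kVV^*$ is invertible
  if and only if the same holds for
  \[1-kV^*(x-Q)^{-1}V=\frac{(x-1)(x-k)-kV^*QV}{x(x-1)}.\qedhere\]
\end{proof}

\section{Computations of Spectra}\label{sec:spectra}
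We begin with the standard description of the two Julia sets.
\begin{lem}\label{lem:julia}
  Let $(\lambda,\beta)$ be $(6,3)$ or $(\frac{45}{16},\frac94)$. Then
  $J_\lambda$ is a Cantor set in $I=[-\beta,\beta]$. It is the set of
  real points with bounded $f_\lambda$-orbit, and also the set of numbers
  $\pm\sqrt{\lambda\pm\sqrt{\lambda\pm\cdots}}$. For every $y\in I$ the
  finite sets $f_\lambda^{-n}(y)$ converge to $J_\lambda$ in the
  Hausdorff metric.
\end{lem}
\begin{proof}
  The point $\beta$ is fixed, and real points outside $I$ escape to
  infinity. The inverse branches $z\mapsto\pm\sqrt{\lambda+z}$ map $I$ to
  disjoint subintervals of $I$, with Lipschitz constant
  $1/(2\sqrt{\lambda-\beta})\le\frac23$. So $f_\lambda^{-n}(I)$ consists
  of $2^n$ disjoint intervals of length at most $2\beta(\frac23)^n$,
  indexed by $n$ signs, each containing one point of $f_\lambda^{-n}(y)$.
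  Thus $\bigcap_nf_\lambda^{-n}(I)$ has all the stated properties. It is
  the closure of the backward orbit of the repelling fixed point $\beta$,
  and so is the Julia set.
\end{proof}

\subsection{The Group $\Gamma$}
\begin{prop}\label{prop:s}
  For $\Gamma$ we have $\spec H=K\sqcup B$. The points of $B$ are
  isolated, and their accumulation set is $K$.
\end{prop}
\begin{proof}
  Put $f=f_6$ and $Z=H-1$, so that $V^*QV=(Z+6)/9$ by~\eqref{eq:s}.
  Lemma~\ref{lem:two}, with $k=1$ and $z=3(x-1)$, reads
  \[z\in\spec Z\iff f(z)\in\spec Z\qquad(z\ne-3,0).\]
  The exceptional values have the orbits $-3\mapsto3\mapsto3$ and
  $0\mapsto-6\mapsto30\mapsto\cdots$. The orbit of a point of $\spec Z$
  stays in $\spec Z$ until it meets one of these two values. So it is
  bounded or passes through $0$, and $\spec H\subseteq K\cup B$.

  Conversely, take $h\ne0$ with $Ph=h$. The vector $(h,-h,0)$ is killed
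  by $P$ and fixed by $Q$, so $0\in\spec Z$. For $n\ge1$ no point of
  $f^{-n}(0)$ is exceptional, and by induction $B\subseteq\spec H$. By
  Lemma~\ref{lem:julia}, $B$ is disjoint from $K$ and accumulates exactly
  on $K$. As $\spec H$ is closed, the proposition follows.
\end{proof}

\subsection{The Group $\overline\Gamma$}
\begin{prop}\label{prop:t}
  For $\overline\Gamma$ we have $\spec H=\overline K$, and this is a
  Cantor set.
\end{prop}
\begin{proof}
  Put $f=f_{45/16}$ and $Z=\frac32(2P+Q)-\frac94$, so that
  $V^*QV=(\frac92+2Z)/9$ by~\eqref{eq:t}. Lemma~\ref{lem:two}, with $k=2$
  and $z=\frac32x-\frac94$, reads
  \[z\in\spec Z\iff f(z)\in\spec Z\qquad(z\ne-\tfrac94,-\tfrac34).\]
  Both exceptional values lie on the finite orbit
  $-\frac34\mapsto-\frac94\mapsto\frac94\mapsto\frac94$. So every point
  of $\spec Z$ has a bounded orbit, and $\spec Z\subseteq J_{45/16}$.

  Conversely, take $h\ne0$ with $Ph=0$. The vector $(h,-h,0)$ is killed
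  by $P$ and $Q$, so $\spec Z$ contains $-\frac94=f(\frac34)$, and hence
  $\frac34$. Since $\frac34$ is not on the above orbit, none of its
  iterated preimages is exceptional, and they all lie in $\spec Z$. By
  Lemma~\ref{lem:julia}, $\spec Z=J_{45/16}$.

  Now Lemma~\ref{lem:two}, with $k=1$ and $y=3(x-1)$, gives
  \[1+y\in\spec H\iff y^2\in\tfrac92+2J_{45/16}\qquad(y\ne-3,0).\]
  So the closed sets $\spec H$ and $\overline K$ agree outside
  $\{-2,1\}$. The set $\overline K$ contains these two points, because
  $\pm\frac94\in J_{45/16}$. It consists of two homeomorphic copies of
  $J_{45/16}$ meeting at $1$, so it is a Cantor set. In particular $-2$
  and $1$ are not isolated in it, and $\spec H=\overline K$.
\end{proof}

\section{Schreier Graphs and Growth}\label{sec:schreier}
The following statement completes the proof of Theorem~\ref{thm:main}.
\begin{thm}\label{thm:growth}
  The graph $\overline\gf$ is a Schreier graph of a torsion group of
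  intermediate growth generated by two elements of order $3$.
\end{thm}

Apart from the loops at $\xi$, the graph $\overline\gf$ is a union of
triangles, and reversing the direction in which a generator turns a
triangle leaves the graph unchanged. We use this freedom to force
cancellation, first in one given word and then in all long words.

\subsection{Orientations}
Let $F=\langle a,t\mid a^3,t^3\rangle$. Each $g\in F$ is a unique reduced
word, in which letters $a^{\pm1}$ and $t^{\pm1}$ alternate. Let $|g|$ be
its number of $t$-letters. Only finitely many $g$ have a given value of
$|g|$.

\begin{defn}
  Let $Y$ be $\Sigma^n$ $(n\ge1)$, $X$ or $\Sigma^\N$. An
  \emph{orientation} of $Y$ is an action of $F$ on $Y$ in which $a$ and
  $t$ each have the same orbits as in Section~\ref{sec:groups}.
\end{defn}
An orientation is thus a free choice of cyclic order on each $a$-triangle
$\{iw\mid i\in\Sigma\}$ and each $t$-triangle
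$\{2^kjiw\mid i\in\Sigma\}$, where $j\in\{0,1\}$.

Let $T$ be an orientation of $\Sigma^n$; we call such orientations
\emph{finite}. Define the \emph{sections} $g|_v\in F$, for $g\in F$ and
$v\in\Sigma^n$, by $(gh)|_v=g|_{hv}\,h|_v$ and
\[a|_v=1,\qquad t|_v=\begin{cases}t&\text{if }v=2^n,\\
  a&\text{if }v=2^{n-1}0\text{ or }2^{n-1}1,\\
  1&\text{otherwise.}\end{cases}\]
This respects the relations of $F$, because $t$ fixes the three words
listed. If $U$ is an orientation of $Y$, then
\begin{equation}\label{eq:product}
  g(vy)=g(v)\,g|_v(y)\qquad(v\in\Sigma^n,\ y\in Y)
\end{equation}
defines an orientation $TU$ of $\Sigma^nY$. If $U$ is finite, the
sections of $TU$ are $g|_{vy}=(g|_v)|_y$. Both facts are immediate on the
generators. Put
\[\|g\|_T=\sum_{v\in\Sigma^n}\bigl|\,g|_v\bigr|.\]
Each $t$-letter of $g$ contributes exactly one $t$-letter to the
unreduced sections, and we have
\[\|g\|_T\le|g|,\qquad\|gh\|_T\le\|g\|_T+\|h\|_T,\qquad
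\|g\|_{TU}=\sum_{v\in\Sigma^n}\bigl\|\,g|_v\bigr\|_U.\]

\begin{defn}
  An orientation of $X$ \emph{shortens} $g\in F$ if the reduced word $g$
  has a subword $t^{\pm1}ut^{\pm1}$, with any two signs, such that
  $u\xi=\xi$.
\end{defn}

\begin{lem}\label{lem:one}
  Every $g$ with $|g|=12$ is shortened by some orientation of $X$.
\end{lem}
\begin{proof}
  Let $\alpha_0,\dots,\alpha_{10}\in\{\pm1\}$ be the exponents of the
  $a$-letters between the $t$-letters of $g$, read from the right. Then
  $\alpha_i=\alpha_{i+m}$ for some $i$ and some $m\in\{2,5\}$, since
  otherwise $\alpha_{10}$ would equal both $-\alpha_0$ and $\alpha_0$.
  Let $u$ be the subword $a^{\alpha_{i+m}}\cdots a^{\alpha_i}$. According
  as $m=2$ or $5$, consider the closed path (the suffix $\xi$ is omitted)
  \[222\ea022\et002\ea102\et122\ea222\]
  or
  \begin{multline*}
    222\ea022\et002\ea202\et200\ea000\\
    \et010\ea210\et212\ea112\et122\ea222.
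  \end{multline*}
  The first and last edges turn one triangle in the same direction, and
  every other triangle is used at most once. We can therefore orient the
  triangles so that $u$ carries $\xi$ along this path.
\end{proof}

\begin{lem}\label{lem:amplify}
  Let $\mathcal O$ be a finite set of orientations of $X$, and suppose
  that for some $N\ge1$ every $g$ with $|g|=N$ is shortened by a member
  of $\mathcal O$. Then for every $\varepsilon>0$ there are a finite list
  $\mathcal T$ of finite orientations and a constant $C$ such that
  \[\avg_{T\in\mathcal T}\|g\|_T\le\varepsilon|g|+C
  \qquad\text{for all }g\in F.\]
  If $\mathcal O$ has only one member, then so has $\mathcal T$.
\end{lem}
\begin{proof}
  Choose $n$ so that $\Omega_{n-1}$ contains the ball of radius $2N$
  about $\xi$. Appending $\xi$ sends triangles of $\Sigma^n$ to triangles
  of $X$, so each $O\in\mathcal O$ induces an orientation $T$ of
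  $\Sigma^n$. Let $\mathcal T_1$ be the list of these.

  Suppose that $|g|=N$ and that $O$ shortens $g$ through the subword
  $t^{\pm1}ut^{\pm1}$. The path of $\xi$ under $u$ stays in
  $\Omega_{n-1}$. Hence in $T$ the path of $2^n$ under $u$ is closed and
  avoids $2^{n-1}0$ and $2^{n-1}1$. The section of the subword at $2^n$
  thus receives at least two $t$-letters and no $a$-letter, so
  $\|g\|_T\le N-1$. Put $\theta=1-1/(N|\mathcal O|)$. Cutting an
  arbitrary $g$ into blocks of $N$ $t$-letters and a remainder, we obtain
  \[\avg_{T\in\mathcal T_1}\|g\|_T\le\theta|g|+N.\]

  Let $\mathcal T_{k+1}$ list the products $TU$ with $T\in\mathcal T_1$
  and $U\in\mathcal T_k$. If the average over $\mathcal T_k$ is at most
  $\theta^k|g|+C_k$ for all $g$, then the average over
  $\mathcal T_{k+1}$ is at most
  \[\avg_{T\in\mathcal T_1}\bigl(\theta^k\|g\|_T+3^nC_k\bigr)
  \le\theta^{k+1}|g|+N+3^nC_k.\]
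  Take $\mathcal T=\mathcal T_k$ with $\theta^k\le\varepsilon$.
\end{proof}

The next step places all the orientations of such a list at successive
bottlenecks of the graph.

\begin{lem}\label{lem:all}
  For some $N\ge1$, a single orientation $O$ of $X$ shortens every $g$
  with $|g|=N$.
\end{lem}
\begin{proof}
  By Lemmas~\ref{lem:one} and~\ref{lem:amplify} there are finite
  orientations $T_1,\dots,T_r$ and an integer $L\ge1$ such that
  $\avg_i\|g\|_{T_i}\le L/4$ whenever $|g|=L$.

  In any orientation of $X$, and for $m\ge1$, the set $\Omega_m$ is
  $a$-invariant, and $t^{\pm1}$ moves just two of its points outside it:
  the \emph{exits} $2^{m-1}0\xi$ and $2^{m-1}1\xi$. Hence
  $|g\Omega_m\setminus\Omega_m|\le2|g|$ for all $g$. Fix an orientation
  $S$ of $X$. If $T_i$ is defined on $\Sigma^n$ and $m>n$, write
  $\Omega_m=\Sigma^n\Omega_{m-n}$ and apply this bound to each section.
  We find that in the orientation $T_iS$
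  \begin{equation}\label{eq:flux}
    |g\Omega_m\setminus\Omega_m|\le2\|g\|_{T_i}.
  \end{equation}

  If $|g|=L$, then $g$ has at most $2L+1$ letters. So the left side
  of~\eqref{eq:flux} depends only on how the triangles within distance
  $4L+2$ of the two exits are oriented. The exits tend to infinity with
  $m$. Choose large $m_1<\dots<m_r$ such that these $r$ sets of triangles
  are disjoint and $\Omega_{m_1}$ contains the ball of radius $2L+1$
  about $\xi$. Let $O$ agree with $T_iS$ on the $i$th set, for each $i$.
  Then~\eqref{eq:flux} holds in $O$ whenever $m=m_i$ and $|g|=L$.

  Take $N=kL>2|\Omega_{m_r}|$. Cut a reduced word $g$ with $|g|=N$ as
  $g_k\cdots g_1$ with $|g_j|=L$. Some $i$ satisfies
  $\sum_j\|g_j\|_{T_i}\le N/4$. Working in $O$, put
  $\Omega=\Omega_{m_i}$ and
  $E=\bigcup_{j=0}^k(g_j\cdots g_1)^{-1}\Omega$. Since
  $|\Omega\setminus g_j\Omega|=|g_j\Omega\setminus\Omega|$, we have
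  \[|E|\le|\Omega|+\sum_{j=1}^k|g_j\Omega\setminus\Omega|
  \le|\Omega|+N/2<N.\]
  To each of the $N$ $t$-letters of $g$ attach the point $q^{-1}\xi$,
  where $q$ is the part of $g$ to its right. If the letter is in $g_j$,
  then $q=hg_{j-1}\cdots g_1$ for a suffix $h$ of $g_j$. As
  $h^{-1}\xi\in\Omega$, the point lies in $E$. So two $t$-letters have
  the same point. Since $t$ fixes $\xi$, the subword between them fixes
  $\xi$.
\end{proof}

\subsection{The Group $G$}
\begin{proof}[Proof of Theorem~\ref{thm:growth}]
  Lemmas~\ref{lem:all} and~\ref{lem:amplify} provide one orientation $T$
  of some $\Sigma^n$ with
  \begin{equation}\label{eq:contract}
    \|g\|_T\le\tfrac12|g|+C\qquad\text{for all }g\in F.
  \end{equation}
  Read recursively, \eqref{eq:product} defines an action of $F$ on
  $\Sigma^\N$. It is an orientation, because on each $\Sigma^{nk}$ it is
  the orientation $T\cdots T$. Let $G$ be the image of $F$ in this
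  action. Then $X$ is a $G$-orbit with Schreier graph $\overline\gf$. In
  particular $G$ is infinite. The rest follows from~\eqref{eq:contract}
  by the classical arguments of~\cite{G,GS}.

  Let $\gamma(R)$ count the images in $G$ of the $g$ with $|g|\le R$.
  This function is submultiplicative and bounds the growth function of
  $G$; put $\kappa=\lim\gamma(R)^{1/R}\ge1$. For $\rho>\kappa$ there is
  a $D$ with $\gamma(R)\le D\rho^R$ for all $R$. An element of $G$ is
  determined by its action on $\Sigma^n$ and its $d=3^n$ sections, so
  \[\gamma(R)\le d!\,(R+1)^dD^d\rho^{R/2+C}.\]
  Letting $R\to\infty$ and then $\rho\to\kappa$ gives
  $\kappa\le\sqrt\kappa$. Thus $\kappa=1$, and $G$ has subexponential
  growth.

  We show that each $g\in F$ has finite order in $G$, by induction on
  $\ell(g)=\lim|g^k|/k$. If $g$ is conjugate to a power of $a$ or $t$,
  then $\ell(g)=0$ and $g^3=1$. Otherwise $\ell(g)$ is a positive
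  integer, the number of $t$-letters in a cyclically reduced conjugate of
  $g$. Let $(v_1,\dots,v_p)$ be a cycle of $g$ on $\Sigma^n$. The
  sections $h_i=g^p|_{v_i}$ are conjugate to each other, and
  $g^{pk}|_{v_i}=h_i^k$. Applying~\eqref{eq:contract} to $g^{pk}$ and
  letting $k\to\infty$ gives $\ell(h_i)\le\ell(g)/2$. So for every cycle
  the $h_i$ have finite order in $G$, and therefore so has $g$.

  A finitely generated group of polynomial growth is virtually
  nilpotent~\cite{Gro}, and hence is finite if it is torsion. So $G$ has
  intermediate growth.
\end{proof}

\section{Concluding Remarks and Problems}
The operator $H$ does not depend on the orientation. Thus
Proposition~\ref{prop:t} also gives the spectra of the dynamical systems
defined by $G$ and by the Gupta--Sidki $3$-group.

Theorem~\ref{thm:main} asks only for some group of intermediate growth
with Schreier graph $\overline\gf$, and Section~\ref{sec:schreier} does
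not determine the growth of $\overline\Gamma$ itself.
\begin{question}
  For which finite orientations $T$ does the group defined recursively
  by~\eqref{eq:product} have subexponential growth?
\end{question}

\end{document}
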